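# Definitional Inversion Without Adequacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro, Coquand, Frabetti Mathieu, Lennon-Bertrand, Melliès and Weirich proved that type constructors are injective and disjoint in dependent type theory with η and type-in-type. They build a Scott domain model and then prove it adequate using a logical relation. We give a shorter proof with no adequacy theorem and no recursively defined logical relation. In a powerset model, we make the value of each Π-type contain a label recording the conversion classes of its domain and codomain. Injectivity then follows at once from soundness. The proof also covers their extensions: Σ and unit types with η, general recursion, natural numbers, identity types, strict propositions and universe hierarchies.

## 1. Introduction

Let MLTT∘ be the type theory with Π-types, a universe $U:U$, and a typed conversion judgement with β and η.

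**Theorem 1 (definitional inversion).** In every context $\Delta$ of MLTT∘:

1. If $\Delta\vdash \Pi x{:}A.B\equiv\Pi x{:}A'.B':U$, then $\Delta\vdash A\equiv A':U$ and $\Delta,x{:}A\vdash B\equiv B':U$.
2. The judgement $\Delta\vdash \Pi x{:}A.B\equiv U:U$ is not derivable.

**Previous work.** Without η, such results follow from typed confluence arguments [2, 14]. For normalising theories with η, they follow from logical relations [1]. Theorem 1 was first proved by Carneiro et al. [5], building on Coquand and Huber [7]. To my knowledge theirs is the only previous method. Coquand and Sterbac [8] have since adapted it to cumulative universes.

The proof in [5] has two stages.

- The first solves a domain equation, defines semantic typing by recursion on the rank of compact elements, and proves the resulting model sound. This gives part 2.
- The second defines a rank-indexed logical relation using typed head reduction. It establishes more than a dozen laws for this relation, and proves adequacy by another induction on derivations. This gives part 1.

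The second stage is needed because equality in that model does not imply conversion.

**What is new.** We remove the second stage and simplify the first. Our domain is the powerset of an inductively defined set, with no ranks or compatibility conditions. Semantic typing is a single inclusion. Apart from substitution and continuity facts, the proof consists of one lemma about Π (Lemma 3) and one induction on derivations (Proposition 5). It never mentions reduction.

The idea is that equality in the model need only imply the conversions we want. So the value of $\Pi x{:}A.B$ lists all terms $\Pi x{:}A'.B'$ with $A\equiv A'$ and $B\equiv B'$. To make this compatible with substitution, a semantic function receives the syntax of its argument as well as its value. The only rule for which we must compare two lists directly is congruence for Π, and its premises say that they agree.

**Borrowed ideas.** The underlying structure is a graph model in the style of Plotkin, Scott and Engeler [9, 13]. Interpreting types as closure operators, with a type of all types, goes back to Scott, Hancock and Martin-Löf [13]; see also [4]. Pairing syntax with semantic data is the idea of gluing, as in [6]. The conclusion of [5] asks whether its technique can be recast as gluing. Our last step, evaluation in a trivial environment, follows its proof of part 2.

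## 2. The type theory

Raw terms, up to renaming of bound variables, are
$$M,N,A,B::=x\mid U\mid \Pi x{:}A.B\mid\lambda x{:}A.M\mid M\,N.$$
We abbreviate $\Gamma\vdash A:U$ to $\Gamma\vdash A$, and $\Gamma\vdash A\equiv A':U$ to $\Gamma\vdash A\equiv A'$. The empty context is well formed, and so is $\Gamma,x{:}A$ when $\Gamma\vdash A$ and $x$ is fresh. The congruence rules are:

$$\frac{\vdash\Gamma\quad (x{:}A)\in\Gamma}{\Gamma\vdash x\equiv x:A}\,(\mathrm{var})\qquad
\frac{\vdash\Gamma}{\Gamma\vdash U\equiv U}\,(U)\qquad
\frac{\Gamma\vdash M\equiv M':A\quad\Gamma\vdash A\equiv B}{\Gamma\vdash M\equiv M':B}\,(\mathrm{conv})$$

$$\frac{\Gamma\vdash A\equiv A'\quad\Gamma,x{:}A\vdash B\equiv B'}{\Gamma\vdash\Pi x{:}A.B\equiv\Pi x{:}A'.B'}\,(\Pi)\qquad
\frac{\Gamma\vdash A\equiv A'\quad\Gamma,x{:}A\vdash M\equiv M':B}{\Gamma\vdash\lambda x{:}A.M\equiv\lambda x{:}A'.M':\Pi x{:}A.B}\,(\lambda)$$

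$$\frac{\Gamma\vdash M\equiv M':\Pi x{:}A.B\quad\Gamma\vdash N\equiv N':A}{\Gamma\vdash M\,N\equiv M'N':B[N/x]}\,(\mathrm{app})$$

The typing rules are the diagonals of these six: replace each equation by the typing of its left side, except for the premise $A\equiv B$ of (conv). Conversion is reflexive on typed terms, symmetric and transitive, and has two more rules:

$$\frac{\Gamma,x{:}A\vdash M:B\quad\Gamma\vdash N:A}{\Gamma\vdash(\lambda x{:}A.M)\,N\equiv M[N/x]:B[N/x]}\,(\beta)$$

$$\frac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash M':\Pi x{:}A.B\quad\Gamma,x{:}A\vdash M\,x\equiv M'x:B}{\Gamma\vdash M\equiv M':\Pi x{:}A.B}\,(\eta)$$

Rules (Π), (λ), (app), their diagonals, (β) and (η) also have the *side premises* $\Gamma\vdash A$ and $\Gamma,x{:}A\vdash B$. By (c) and (d) below, omitting them does not change the derivable judgements.

We need only the usual structural facts.

**Lemma 2.**

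- (a) Judgements are preserved by weakening, and by replacing a type in the context with a convertible one.
- (b) Let $\Delta$ be well formed, with $\Delta\vdash x\sigma\equiv x\sigma':A\sigma$ for all $(x{:}A)\in\Gamma$. If $\Gamma\vdash M\equiv M':B$, then $\Delta\vdash M\sigma\equiv M'\sigma':B\sigma$.
- (c) If $\Gamma\vdash M\equiv M':A$, then $\Gamma$ is well formed, $\Gamma\vdash A$, $\Gamma\vdash M:A$ and $\Gamma\vdash M':A$.
- (d) Every typing derivation ends with the rule for the term's outermost constructor, followed by conversions.

*Proof.* These are the standard inductions on derivations (compare [11]), and none inverts an equation. First prove weakening. Then prove stability under one well-typed substitution, which includes context conversion between well-formed types. Next prove (b) for typing derivations and well-typed $\sigma$, matching each typing rule with its congruence rule.

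Now prove (c). Context conversion handles (Π) and (λ), the preceding step gives $B[N/x]\equiv B[N'/x]$ in (app), and substitution handles (β). Part (c) removes the extra well-formedness hypotheses, and the general case of (b) follows from $M\sigma\equiv M'\sigma\equiv M'\sigma'$. Part (d) is read off the rules. ∎

## 3. The model

Fix a well-formed context $\Delta$. **A judgement written without a context is a syntactic judgement in $\Delta$.** Put
$$[t]_A=\{t'\mid t\equiv t':A\}.$$

Call $U$ and the terms $\Pi x{:}A.B$ *canonical*. Define $\approx$ on canonical terms by exactly two clauses: $U\approx U$, and
$$\Pi x{:}A.B\approx\Pi x{:}A'.B'\quad\text{if}\quad A\equiv A'\ \text{ and }\ \Delta,x{:}A\vdash B\equiv B'.$$
By Lemma 2(a), this relation is symmetric and transitive. By Lemma 2(d), it is reflexive on well-typed canonical terms. Theorem 1 says that $\equiv$ implies $\approx$ for canonical types.

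### Values

*Tokens* are generated by
$$q::=\ulcorner T\urcorner\mid\langle t,X,q\rangle,$$
where $T,t$ are raw terms and $X$ is a finite set of tokens. The two kinds are called *labels* and *entries*. A *value* is any set of tokens, and $\top$ is the set of all tokens. An *item* is a pair $u=(t,d)$ of a raw term, its *name*, and a value.

A function $F$ on values is *continuous* if $F(d)=\bigcup\{F(X)\mid X\subseteq d\text{ finite}\}$, and similarly for several arguments. Constants and projections are continuous, and so are composites and arbitrary unions of continuous functions. When a function also takes terms or items, continuity always means continuity in the values, with all terms and names fixed.

Define application, for a term $t$ or a set $K$ of terms, by
$$f\cdot(t,d)=\{q\mid\langle t,X,q\rangle\in f\text{ for some }X\subseteq d\},\qquad f\cdot(K,d)=\bigcup_{t\in K}f\cdot(t,d).$$
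It is continuous in $f$ and $d$.

### Types and elements

Any item $\mathbf A=(A,a)$ can be used as a type, by reading the entries of $a$ as closure rules. Let $\mathrm{cl}_{\mathbf A}(t,d)$ be the least $e\supseteq d$ such that $a\cdot([t]_A,e)\subseteq e$. It is the union of the sequence
$$d_0=d,\qquad d_{n+1}=d_n\cup a\cdot([t]_A,d_n),$$
so it is continuous in $a$ and $d$. Define
$$\begin{aligned}
(t,d)\in\mathbf A&\iff t:A\ \text{ and }\ a\cdot([t]_A,d)\subseteq d,\\
(t,d)\sim_{\mathbf A}(t',d')&\iff (t,d)\in\mathbf A,\ \ t\equiv t':A\ \text{ and }\ d=d',\\
(A,a)\sim(A',a')&\iff A\equiv A'\ \text{ and }\ a=a'.
\end{aligned}$$
Two facts are immediate, and we use them freely.

- **Closure.** If $t:A$, then $(t,\top)\in\mathbf A$ and $(t,\mathrm{cl}_{\mathbf A}(t,d))\in\mathbf A$. Moreover $(t,d)\in\mathbf A$ exactly when $\mathrm{cl}_{\mathbf A}(t,d)=d$.
- **Invariance.** Closure and membership are unchanged when $\mathbf A$ is replaced by $\mathbf A'\sim\mathbf A$, or $t$ by $t'\in[t]_A$. In particular, $\sim_{\mathbf A}$ is an equivalence relation on the elements of $\mathbf A$.

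For a continuous function $g$ from items to values, put
$$\mathrm{abs}_{\mathbf A}(g)=\top\setminus\{\langle t,X,q\rangle\mid t:A\text{ and }q\notin g(t,\mathrm{cl}_{\mathbf A}(t,X))\}.$$
This is the graph of $g$, padded with all tokens that are not entries with a name of type $A$. It depends only on $\mathbf A$ up to $\sim$ and on the restriction of $g$ to the elements of $\mathbf A$. By continuity,
$$\mathrm{abs}_{\mathbf A}(g)\cdot(t,d)=g(t,\mathrm{cl}_{\mathbf A}(t,d))\qquad\text{if }t:A.\tag{1}$$
In particular, $\mathrm{abs}_{\mathbf A}(g)\cdot u=g(u)$ for $u\in\mathbf A$.

An *operator* is a continuous function $\Phi$ from items to values such that $d\subseteq\Phi(s,d)$. For canonical $T$, define the item
$$\mathrm{type}(T,\Phi)=\Big(T,\ \{\ulcorner T'\urcorner\mid T\approx T'\}\ \cup\ \{\langle s,X,q\rangle\mid s:T,\ q\in\Phi(s,X)\}\Big).$$
Applying its value to $([s]_T,d)$ gives $\bigcup_{s'\in[s]_T}\Phi(s',d)$. Hence
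$$(s,d)\in\mathrm{type}(T,\Phi)\iff s:T\ \text{ and }\ \Phi(s',d)=d\text{ for all }s'\in[s]_T.\tag{2}$$

The universe is $\mathbf U=\mathrm{type}(U,\mathrm{id})$, where $\mathrm{id}(s,d)=d$. Every item whose name has type $U$ belongs to $\mathbf U$, and $\sim_{\mathbf U}$ is $\sim$.

### Products

Let $\mathbf A=(A,a)$, and let $\mathbf B$ be a family of the form $\mathbf B(t,d)=(B[t/x],b(t,d))$ with $b$ continuous. Define $\mathrm{Pi}(\mathbf A,\mathbf B)=\mathrm{type}(\Pi x{:}A.B,\Phi_\Pi)$, where
$$\Phi_\Pi(s,f)=\mathrm{abs}_{\mathbf A}(g_{s,f}),\qquad g_{s,f}(t,d)=\mathrm{cl}_{\mathbf B(t,d)}\big(s\,t,\ f\cdot([t]_A,d)\big).$$

These constructions are continuous in their value parameters. Indeed, once names are fixed, every syntactic condition is a constant. So a given token belongs to $\mathrm{abs}$, or to the value of $\mathrm{type}$, either always, or never, or exactly when a fixed token belongs to a continuous expression in the parameters.

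Also $f\subseteq\Phi_\Pi(s,f)$. If $\langle t,X,q\rangle\in f$ and $t:A$, then $q\in f\cdot(t,X)\subseteq g_{s,f}(t,\mathrm{cl}_{\mathbf A}(t,X))$. All other tokens of $f$ are in the padding. So $\Phi_\Pi$ is an operator.

Suppose $s:\Pi x{:}A.B$. Call a continuous $g$ a *section over $s$* if, whenever $u=(t,d)\sim_{\mathbf A}u'$,
$$g(u)=g(u')\qquad\text{and}\qquad(s\,t,\ g(u))\in\mathbf B(u).$$

**Lemma 3.** Let $s:\Pi x{:}A.B$. Then $(s,f)\in\mathrm{Pi}(\mathbf A,\mathbf B)$ if and only if $f=\mathrm{abs}_{\mathbf A}(g)$ for some section $g$ over $s$.

*Proof.* Suppose $(s,f)\in\mathrm{Pi}(\mathbf A,\mathbf B)$. By (2), $f=\mathrm{abs}_{\mathbf A}(g)$ with $g=g_{s,f}$. Let $(t,d)\sim_{\mathbf A}(t',d)$. Then $(s\,t,g(t,d))\in\mathbf B(t,d)$, because $g(t,d)$ is defined as a closure. By (1),
$$g(t',d)=f\cdot(t',d)\subseteq f\cdot([t]_A,d)\subseteq g(t,d).$$
The reverse inclusion follows by symmetry. So $g$ is a section.

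Conversely, let $f=\mathrm{abs}_{\mathbf A}(g)$ for a section $g$, and let $s'\equiv s:\Pi x{:}A.B$. Take $(t,d)\in\mathbf A$. By (1) and the first section condition, $f\cdot([t]_A,d)=g(t,d)$. By the second condition and $s't\equiv s\,t:B[t/x]$, the closure in $g_{s',f}(t,d)$ adds nothing. Thus $g_{s',f}$ and $g$ agree on $\mathbf A$, so $\Phi_\Pi(s',f)=f$. Apply (2). ∎

### Interpretation

An *environment* $\gamma$ maps variables to items. Write $M\gamma$ for the result of substituting their names into $M$. For every raw term, define an item $[\![M]\!]\gamma=(M\gamma,\ |M|\gamma)$ by recursion on $M$:
$$\begin{aligned}
[\![x]\!]\gamma&=\gamma(x),\\
[\![U]\!]\gamma&=\mathbf U,\\
[\![\Pi x{:}A.B]\!]\gamma&=\mathrm{Pi}\big([\![A]\!]\gamma,\ u\mapsto[\![B]\!]\gamma[x\mapsto u]\big),\\
|\lambda x{:}A.M|\gamma&=\mathrm{abs}_{[\![A]\!]\gamma}\big(u\mapsto|M|\gamma[x\mapsto u]\big),\\
|M\,N|\gamma&=|M|\gamma\cdot[\![N]\!]\gamma.
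\end{aligned}$$

**Lemma 4.** The value $|M|\gamma$ depends only on the items assigned to the free variables of $M$, and is continuous in them. Moreover,
$$[\![M[N/x]]\!]\gamma=[\![M]\!]\gamma[x\mapsto[\![N]\!]\gamma].$$

*Proof.* Each claim is an induction on $M$, with bound variables chosen fresh. We checked above that each operation is continuous. In the equation, the names agree by composition of substitutions. The values agree because each clause uses only the substituted syntax and the interpretations of the immediate subterms. ∎

## 4. Soundness and the proof of Theorem 1

An environment $\gamma$ *fits* a well-formed context $\Gamma$ if $\gamma(x)\in[\![A]\!]\gamma$ for all $(x{:}A)\in\Gamma$. Write $\gamma\sim_\Gamma\gamma'$ if both environments fit $\Gamma$ and $\gamma(x)\sim_{[\![A]\!]\gamma}\gamma'(x)$ for all $(x{:}A)\in\Gamma$. This relation is reflexive on fitting environments. It is symmetric because $A\gamma\equiv A\gamma'$ by Lemma 2(b).

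**Proposition 5.** If $\Gamma\vdash M\equiv M':A$ and $\gamma\sim_\Gamma\gamma'$, then
$$[\![M]\!]\gamma\ \sim_{[\![A]\!]\gamma}\ [\![M']\!]\gamma'.$$
The same holds for $\Gamma\vdash M:A$, with $M'=M$.

*Proof.* We use induction on derivations, for all $\gamma,\gamma'$ at once. Each typing rule is treated as the diagonal of its congruence rule. The two names are always convertible, by Lemma 2(b). So we need only show that the two values are equal and that one of the items belongs to the type.

In rules with side premises, put $\mathbf A=[\![A]\!]\gamma$ and $\mathbf B(u)=[\![B]\!]\gamma[x\mapsto u]$. The induction hypothesis for $\Gamma\vdash A$ gives $\mathbf A\sim[\![A]\!]\gamma'$. Hence
$$u\sim_{\mathbf A}u'\quad\Longrightarrow\quad\gamma[x\mapsto u]\ \sim_{\Gamma,x:A}\ \gamma'[x\mapsto u'].$$
This lets us apply the induction hypotheses under the binder.

**Structural rules.** Rules (var), (U) and reflexivity are immediate. For symmetry, the hypothesis at $(\gamma',\gamma)$ gives equality of values, and at $(\gamma,\gamma)$ it gives membership. For transitivity, use the first hypothesis at $(\gamma,\gamma)$ and the second at $(\gamma,\gamma')$. For (conv), the second hypothesis at $(\gamma,\gamma)$ gives $[\![A]\!]\gamma\sim[\![B]\!]\gamma$, and invariance applies.

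**(Π).** Let $T=(\Pi x{:}A.B)\gamma$ and $T'=(\Pi x{:}A'.B')\gamma'$. Apply Lemma 2(b) to the two premises, extending the substitutions by $x\mapsto x$ for the second. This gives $T\approx T'$, so the two values have the same labels.

The induction hypotheses give $\mathbf A\sim[\![A']\!]\gamma'$, and $\mathbf B(u)\sim[\![B']\!]\gamma'[x\mapsto u]$ for every $u\in\mathbf A$. So the two operators $\Phi_\Pi$ coincide. Since $T\equiv T'$, the two values also have the same entries. Membership in $\mathbf U$ is automatic.

**(λ).** Put $g(u)=|M|\gamma[x\mapsto u]$ and $g'(u)=|M'|\gamma'[x\mapsto u]$. The hypotheses give $\mathbf A\sim[\![A']\!]\gamma'$, and $g(u)=g'(u')$ whenever $u\sim_{\mathbf A}u'$. Taking $u'=u$ shows that the two abstractions have the same value.

Let $s=(\lambda x{:}A.M)\gamma$ and $u=(t,d)\sim_{\mathbf A}u'$. Then $g(u)=g'(u')=g(u')$. The item $[\![M]\!]\gamma[x\mapsto u]$ belongs to $\mathbf B(u)$ by hypothesis. Its value is $g(u)$, and its name is convertible to $s\,t$ by (β). So $g$ is a section over $s$, and Lemma 3 gives membership.

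**(app).** By the first hypothesis and Lemma 3, $|M|\gamma=|M'|\gamma'=\mathrm{abs}_{\mathbf A}(g)$ for a section $g$ over $M\gamma$. By the second, the items $u=[\![N]\!]\gamma$ and $u'=[\![N']\!]\gamma'$ satisfy $u\sim_{\mathbf A}u'$. By (1), the two applications have values $g(u)$ and $g(u')$. The section conditions say that these are equal and that $[\![M\,N]\!]\gamma\in\mathbf B(u)$. Finally, $\mathbf B(u)=[\![B[N/x]]\!]\gamma$ by Lemma 4.

**(β).** Put $u=[\![N]\!]\gamma$ and $u'=[\![N]\!]\gamma'$, so that $u\sim_{\mathbf A}u'$. By (1), the hypothesis for $M$, and Lemma 4,
$$|(\lambda x{:}A.M)\,N|\gamma=|M|\gamma[x\mapsto u]=|M|\gamma'[x\mapsto u']=|M[N/x]|\gamma'.$$
The same hypothesis puts $[\![M[N/x]]\!]\gamma'$ in $\mathbf B(u)=[\![B[N/x]]\!]\gamma$.

**(η).** The hypotheses for the typing premises put both $[\![M]\!]\gamma$ and $[\![M']\!]\gamma'$ in $\mathrm{Pi}(\mathbf A,\mathbf B)$. By Lemma 3, their values are $\mathrm{abs}_{\mathbf A}(g)$ and $\mathrm{abs}_{\mathbf A}(g')$ for some sections $g,g'$. For $u\in\mathbf A$, equation (1) and the last hypothesis give
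$$g(u)=|M\,x|\gamma[x\mapsto u]=|M'x|\gamma'[x\mapsto u]=g'(u).$$
So the two values are equal. ∎

**Proof of Theorem 1.** Let $\Delta\vdash T\equiv T'$ with $T,T'$ canonical. The environment $\gamma(x)=(x,\top)$ fits $\Delta$ and acts as the identity substitution. By Proposition 5, $|T|\gamma=|T'|\gamma$. Since $T'\approx T'$, the label $\ulcorner T'\urcorner$ belongs to $|T'|\gamma$. It therefore belongs to $|T|\gamma$, which means that $T\approx T'$. This is both parts of the theorem. ∎

## 5. Operational consequences

Head reduction is generated by $(\lambda x{:}A.M)\,N\to M[N/x]$ and by reduction in function position.

**Corollary 6.**

1. (Subject reduction.) If $\Gamma\vdash M:C$ and $M\to^*M'$, then $\Gamma\vdash M\equiv M':C$, and hence $\Gamma\vdash M':C$.
2. (Progress.) A closed well-typed term is canonical, is an abstraction, or reduces.
3. If $\Delta\vdash T\equiv T'$ with $T'$ canonical, then $T\to^*T_0$ for some $T_0\approx T'$.

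*Proof.* (1) It suffices to treat one step. Suppose $\Gamma\vdash(\lambda x{:}A.P)\,N:C$. Lemma 2(d) gives $\Gamma,x{:}A\vdash P:B$ and, in $\Gamma$,
$$\Pi x{:}A.B\equiv\Pi x{:}A'.B',\qquad N:A',\qquad B'[N/x]\equiv C.$$
By Theorem 1, $N:A$ and $B[N/x]\equiv C$. Apply (β) and (conv). Steps in function position follow by Lemma 2(d), induction and (app).

(2) Use induction on the term. In a well-typed application the function is not canonical, since otherwise $U$ would be convertible to a product. So it is an abstraction or reduces.

(3) We use a classical fact about the pure λ-calculus [3, §§3.3, 8.3, 15.1]: if $P=_{\beta\eta}z\,Q_1\cdots Q_k$ with $z$ a variable, then head reduction of $P$ ends in a head normal form with head variable $z$.

Erase terms by dropping λ-annotations and setting $U^\circ=z_0$ and $(\Pi x{:}A.B)^\circ=z_1\,A^\circ(\lambda x.B^\circ)$, with $z_0,z_1$ fresh. Erasure sends conversions to βη-equalities and head steps to head steps. So $T$ reduces to an irreducible $T_0$ that is not headed by a variable. By (1), $T_0\equiv T':U$. By Theorem 1(2), $T_0$ is neither an abstraction nor a canonical term applied to arguments. Thus it is canonical, and Theorem 1 gives $T_0\approx T'$. ∎

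## 6. Extensions

We now treat the extensions of [5, §3], whose rules are recalled below. Each typing rule comes with its congruence rule and with side premises for the types and families it mentions. Each equation has typing premises for its constituents.

The new type formers are canonical. Extend $\approx$ as follows:

- Σ-types are related in the same way as Π-types.
- Each type constant, including each universe, is related only to itself.
- $\mathrm{Id}_A\,M\,N\approx\mathrm{Id}_{A'}M'N'$ if $A\equiv A'$, $M\equiv M':A$ and $N\equiv N':A$.

**Theorem 7.** With any combination of the extensions below, convertible canonical types are related by $\approx$. Subject reduction and progress also hold.

Lemma 2 has the same proof. Add tokens $\langle1,q\rangle$, $\langle2,q\rangle$, $\mathsf{zero}$ and $\mathsf{suc}$, enlarging $\top$ accordingly. The arguments of §§3–4 are unaffected. Each new type former $T$ is interpreted as $\mathrm{type}(T\gamma,\Phi)$ for an operator given below. Every new clause is continuous and is built from substituted syntax and interpretations of subterms, so Lemma 4 persists. For inversion, it remains to check the new cases of Proposition 5.

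Two observations shorten this.

- Formation rules go as (Π) did. The premises give $T\gamma\approx T'\gamma'$, and the induction hypotheses make the operators agree on names of that type.
- For an equation, suppose the proposition is known for the typing of one side. It then suffices to show that both sides have the same value in each fitting environment.

### Dependent sums

For $M:A$ and $N:B[M/x]$ we have $(M,N):\Sigma x{:}A.B$. For $P:\Sigma x{:}A.B$ we have $P.1:A$ and $P.2:B[P.1/x]$. The equations are $(M,N).1\equiv M$, $(M,N).2\equiv N$ and $(P.1,P.2)\equiv P$.

Interpret projections and pairing on values by
$$\pi_ip=\{q\mid\langle i,q\rangle\in p\},\qquad\mathrm{pair}(d_1,d_2)=\top\setminus\{\langle i,q\rangle\mid i\in\{1,2\},\ q\notin d_i\}.$$
Then $\pi_i\,\mathrm{pair}(d_1,d_2)=d_i$ and $p\subseteq\mathrm{pair}(\pi_1p,\pi_2p)$. The first fact gives both β-rules. The second shows that the following is an operator:
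$$\Phi_\Sigma(s,p)=\mathrm{pair}\big(d,\ \mathrm{cl}_{\mathbf B(s.1,d)}(s.2,\pi_2p)\big),\qquad\text{where }d=\mathrm{cl}_{\mathbf A}(s.1,\pi_1p).$$

If $(s,p)$ belongs to the sum, then $p=\Phi_\Sigma(s,p)$. Projecting gives
$$(s.1,\pi_1p)\in\mathbf A,\qquad(s.2,\pi_2p)\in\mathbf B(s.1,\pi_1p),\qquad p=\mathrm{pair}(\pi_1p,\pi_2p).$$
This proves the projection rules and η.

For pairing, let $(m,d)\in\mathbf A$ and $(n,e)\in\mathbf B(m,d)$, and let $s$ be convertible to the term $(m,n)$ at the sum type. Then $(s.1,d)\sim_{\mathbf A}(m,d)$, so the hypothesis for $B$ gives $\mathbf B(s.1,d)\sim\mathbf B(m,d)$. Also $s.2\equiv n$. Thus neither closure in $\Phi_\Sigma(s,\mathrm{pair}(d,e))$ adds anything, and (2) gives membership.

### Unit

We have $\star:1$, and $M\equiv\star:1$ for every $M:1$. Use the constant operator $\top$ and put $|{\star}|\gamma=\top$. By (2), the elements are exactly the items $(t,\top)$ with $t:1$. Both rules follow.

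### General recursion

For $F:A\to A$ we have $\mathsf YF:A$ and $\mathsf YF\equiv F\,(\mathsf YF)$. Put
$$y=(\mathsf YF)\gamma,\qquad h(d)=|F|\gamma\cdot(y,d),\qquad|\mathsf YF|\gamma=\bigcup_nh^n(\varnothing).$$
This value is a fixed point of $h$, which gives the equation.

By Lemma 3 and (1), $h(d)=g(y,\mathrm{cl}_{\mathbf A}(y,d))$ for a section $g$ over $F\gamma$. So $h$ is unchanged when $y$ is replaced by a convertible name, which gives equality of values in the congruence rule. Also $((F\gamma)\,y,\ h(d))\in\mathbf A$ for every $d$. Taking $d$ to be the fixed point and using $(F\gamma)\,y\equiv y$ gives membership.

### Natural numbers

We have $0:\mathbb N$, and $\mathsf SM:\mathbb N$ for $M:\mathbb N$. Given a family $C$ over $x{:}\mathbb N$ and branches $N:C[0/x]$ and $P:\Pi n{:}\mathbb N.C[\mathsf Sn/x]$, we have $\mathsf{case}_C(M,N,P):C[M/x]$. It computes to $N$ at $0$ and to $P\,M$ at $\mathsf SM$.

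Give $\mathbb N$ the operator $\mathrm{id}$, and put
$$|0|\gamma=\{\mathsf{zero}\},\qquad|\mathsf SM|\gamma=\{\mathsf{suc}\}\cup\{\langle1,q\rangle\mid q\in|M|\gamma\}.$$
The constructor rules are immediate.

Let $\mathsf{pred}\,m$ be the term $\mathsf{case}_{\mathbb N}(m,0,\lambda n{:}\mathbb N.n)$. Write $(m,d)=[\![M]\!]\gamma$ and $c=\mathsf{case}_C(M,N,P)\gamma$. Define
$$|\mathsf{case}_C(M,N,P)|\gamma=\mathrm{cl}_{[\![C]\!]\gamma[x\mapsto(m,d)]}(c,\ e_0\cup e_1),$$
where

- $e_0=|N|\gamma$ if $\mathsf{zero}\in d$, and is empty otherwise;
- $e_1=|P|\gamma\cdot(\mathsf{pred}\,m,\ \pi_1d)$ if $\mathsf{suc}\in d$, and is empty otherwise.

Membership holds because the value is a closure. The item $(\mathsf{pred}\,m,\pi_1d)$ belongs to $[\![\mathbb N]\!]\gamma$, so by Lemma 3, $e_1$ is unchanged when $m$ is replaced by a convertible name. Congruence now follows from the induction hypotheses and invariance.

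At $0$, the union $e_0\cup e_1$ is $|N|\gamma$. At $\mathsf SM$ it is $|P\,M|\gamma$, since $\mathsf{pred}(\mathsf SM\gamma)\equiv M\gamma$. In each case the right side of the equation is an element of the result type with name convertible to $c$. So the closure adds nothing, and both equations hold.

### Identity types

We have $\mathsf{refl}\,M:\mathrm{Id}_A\,M\,M$. Given a family $C$ over $x{:}A$, a term $P:C[M/x]$ and $H:\mathrm{Id}_A\,M\,N$, the transport $R=\mathsf{tr}_{A,M,N,C}(P,H)$ has type $C[N/x]$. When $N$ is $M$ and $H$ is $\mathsf{refl}\,M$, we have $R\equiv P$.

Use the operator $\mathrm{id}$, and put
$$|\mathsf{refl}\,M|\gamma=\top,\qquad|R|\gamma=\mathrm{cl}_{[\![C]\!]\gamma[x\mapsto[\![N]\!]\gamma]}(R\gamma,\ |P|\gamma).$$
Membership and congruence follow from closure and invariance. In the computation rule, $[\![P]\!]\gamma$ already belongs to the result type and $R\gamma\equiv P\gamma$, so the closure adds nothing. The dependent eliminator $\mathsf J$ is treated in the same way: take the value of its branch at $M$ and close it in the result type.

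### Strict propositions

We have $\mathsf{Prop}:U$, and typings and equations at $\mathsf{Prop}$ also hold at $U$. A product is in $\mathsf{Prop}$ when its codomain is. Any two terms of a type $A:\mathsf{Prop}$ are convertible.

Give $\mathsf{Prop}$ the operator $\Phi(A,a)=a\cup E_A$, where $E_A$ is the set of all entries $\langle t,X,q\rangle$ with $t:A$. By (2), its elements are the items $(A,a)$ with $A:\mathsf{Prop}$ and $E_A\subseteq a$. Every element of such an item has value $\top$, which proves irrelevance. The inclusion into $\mathbf U$ is immediate.

For products, equality of values is proved as in (Π). If $\mathbf B(u)$ belongs to $[\![\mathsf{Prop}]\!]\gamma$ for all $u\in\mathbf A$, then $g_{s,X}$ is constantly $\top$ on $\mathbf A$ for every $s$ of the product type. Hence $\Phi_\Pi(s,X)=\top$, and the product contains all the required entries.

### Universe hierarchies

Replace $U$ by $U_0:U_1:\cdots$, with products formed at the maximum of the two levels. Optionally add cumulativity: typings and equations at $U_i$ also hold at $U_{i+1}$. Read $\Gamma\vdash A$ as typing in some universe. Read $\Gamma\vdash A\equiv A'$ as a nonempty chain of equations, each in some universe, so that $\approx$ remains transitive.

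Interpret $U_i$ as $\mathrm{type}(U_i,\mathrm{id})$. Membership in a universe puts no condition on values, so every case above is unchanged and cumulativity is immediate. The labels also show that $U_i\equiv U_j$ implies $i=j$.

With cumulativity, a chain is a single equation at its largest level. Chains also collapse in the non-cumulative hierarchy with Π-types. There, types are unique up to chains, by induction on terms using Lemma 2(d): use Π-injectivity at applications and injectivity of levels at products. Consecutive links of a chain therefore lie in the same universe.

### Subject reduction and progress

The final argument of §4 now proves the inversion part of Theorem 7. Extend head reduction by the computation rules above and by reduction of the eliminated argument. As in [5], transport reduces on any proof $\mathsf{refl}\,Q$.

Lemma 2(d) now allows universe inclusions among the final conversions. By disjointness, none can occur when the starting type is canonical and is not a universe or $\mathsf{Prop}$. The β case of subject reduction is then as before. For a projection of a pair, Σ-injectivity gives the components the types required by the computation rule. The rules for $\mathsf Y$ and $\mathsf{case}$ apply directly. If $\mathsf{refl}\,Q:\mathrm{Id}_A\,M\,N$, then Id-injectivity gives $M\equiv Q\equiv N:A$, so congruence brings the transport to the form in its computation rule. Steps in eliminated arguments follow by congruence.

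Progress says that a closed well-typed term reduces, is canonical, or is an introduction form. A term $\mathsf YF$ always reduces. For an elimination, induction shows that the eliminated argument reduces or has one of the other two forms. In the latter case, disjointness forces it to be a matching introduction form, so the elimination is a redex. This completes the proof of Theorem 7. ∎

## 7. Remarks

**Uniqueness of identity proofs.** A variable $h:\mathrm{Id}_U\,U\,U$ may be given the value $\varnothing$, whereas $\mathsf{refl}\,U$ has value $\top$. This recovers the result of [5] that definitional uniqueness of identity proofs is not derivable.

Alternatively, give $\mathrm{Id}$ the constant operator $\top$. Transport is verified exactly as before, and the model now validates both that uniqueness rule and $\mathrm{Id}_A\,M\,N:\mathsf{Prop}$. So inversion also holds for proof-irrelevant equality with transport into arbitrary types, a case not treated in [5].

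**Metatheory.** The proof assumes neither normalisation nor consistency of the object theory. It uses excluded middle for derivability, in the continuity of $\mathrm{abs}$. All values needed are recursively enumerable relative to derivability, and the operations act effectively on their indices. The argument can therefore be carried out in Peano arithmetic. Since Theorem 1 is a $\Pi^0_2$ statement, Friedman's translation [10] then removes excluded middle. Unlike the proof in [5], this one has not been mechanised.
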